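\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{asser}[theorem]{Assertion}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Universal cumulants of the current]{A correction to the large
deviations of the current in gradient exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{current fluctuations, exclusion processes, finite size
correction, universal cumulants, sector condition}

\begin{abstract}
We study weakly asymmetric gradient exclusion processes on a ring of
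$N$ sites. The long time cumulant generating function of the current
and of the activity is of order $N$. We compute its term of order one
in the whole homogeneous phase, and we show that the expansion can be
differentiated any number of times at the origin. For these models,
this proves the universal formula for the cumulants predicted by
Appert-Rolland, Derrida, Lecomte and van Wijland.
\end{abstract}

\maketitle

\section{Introduction}

The Macroscopic Fluctuation Theory \cite{mft} expresses the probability
of an atypical current in a diffusive system through two transport
coefficients, the diffusivity $D$ and the mobility $\chi$. Take a
symmetric lattice gas of density $\rho$ on a ring of $N$ sites, in the
diffusive time scale, and let $Q_t$ be the total displacement of the
particles up to time $t$. As long as the cheapest way to sustain a
current is to keep the density flat, the theory gives
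\begin{equation}
\label{i1}
\Lambda_N(\lambda) \;:=\; \lim_{t\to\infty} \frac 1t \log
\bb E\big[ e^{\lambda Q_t/N}\big] \;=\; N\lambda^2\chi(\rho) \;+\; o(N)\;.
\end{equation}
When a modulated profile becomes cheaper, a dynamical phase transition
occurs \cite{bd, bdgjl}. We refer to \cite{bgl} for the exchange of the
limits in $t$ and $N$ in the weakly asymmetric simple exclusion process.

The leading term in \eqref{i1} is that of a Gaussian variable. The
cumulants of order larger than two are hidden in the remainder.
Appert-Rolland, Derrida, Lecomte and van Wijland \cite{adlw} predicted
that they are universal: they should depend on the model only through
$D$, $\chi$ and $\chi''$.

Here is a formal argument. For a gradient model, the exponential weight
in \eqref{i1} amounts to a weak external field and to a potential,
which is $\lambda^2$ times the sum over the ring of the local
mobilities. Expand this sum to second order in the Fourier modes of the
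density, and treat the modes as independent Ornstein--Uhlenbeck
processes. The field only rotates them, and each one contributes the
ground state energy of a harmonic oscillator. This leads to
\begin{equation}
\label{i2}
\Lambda_N(\lambda) \;=\; N\lambda^2\chi \;+\;
D\, \mc F\Big(\frac{\lambda^2\chi\chi''}{2\pi^2D^2}\Big) \;+\; o(1)\;,
\end{equation}
where, for $u<1$,
\begin{equation}
\label{i3}
\mc F(u) \;=\; -\,\pi^2 u \;+\; 2\pi^2\sum_{k\ge 1}
\big(k-\sqrt{k^2-u}\,\big)^2\;.
\end{equation}

For the simple exclusion process, \eqref{i2} has been obtained from the
Bethe ansatz, in \cite{adlw} and, with a weak field, in \cite{pm}. These
computations are specific to constant jump rates. The closest rigorous
work we know is that of Dagallier \cite{dag}. He describes the
fluctuations of the weakly asymmetric simple exclusion process biased
by the current, in a restricted range of parameters, and confirms
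predictions of \cite{bdlw}. To our knowledge, \eqref{i2} has not been
proved for any exclusion process with non-constant diffusivity.

Theorem \ref{t1} below establishes \eqref{i2} for all gradient exclusion
processes which are reversible with respect to the Bernoulli measures.
It allows a weak external field, and it treats the current jointly with
the activity, that is, the number of jumps. No smallness is assumed: the
expansion holds in the interior of the region where the leading term is
the one of the flat profile and $u<1$. Theorem \ref{t2} states that all
derivatives at the origin converge, and so gives every cumulant.
Non-gradient models, to which the prediction of \cite{adlw} also
applies, are not covered.

Our estimates resemble those of Chavez and Landim \cite{cl}, which
builds on \cite{y1, emy}. They reach the first correction to the
hydrodynamic equation, over super-diffusive times, by estimating the
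entropy beyond the hydrodynamic precision. Local functions are replaced
by averages over long blocks at a cost paid by the Dirichlet form, and
what remains is quadratic in the density fluctuations and is bounded by
the entropy inequality. Here we work at infinite time and with
a precision of order one. At this precision the quadratic remainder is
no longer an error, and it produces the correction \eqref{i3}. The
replacement is done with the one-sided averages of Jara and Menezes
\cite{jm}, and it is a static version of the second order
Boltzmann--Gibbs principle of \cite{gj}. See \cite{ls} for recent
results on the fluctuations of gradient models.

Two further ingredients are needed. The tilted generator is not
symmetric, and its symmetric part need not have the same homogeneous
phase. In Section \ref{s5} we show that the leading order of the
eigenvalue is enough to confine the tilted stationary state near the
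flat profile. To differentiate the expansion, we prove in Section
\ref{s6} a sector condition on translation invariant functions. As in
Varadhan's argument for mean-zero exclusion \cite{v}, it comes from a
decomposition in cycles. Here the cycles have length of order $N$, and
they close only up to a translation.

\section{Notation and main results}

\subsection{The model}

Let $\bb T_N=\bb Z/N\bb Z$. Fix $\rho\in(0,1)$ and a sequence
$\rho_N\to\rho$ such that $N\rho_N$ is an integer. The state space
$\Sigma_N$ is the set of $\eta\in\{0,1\}^{\bb T_N}$ with $N\rho_N$
particles. The uniform measure on $\Sigma_N$ is $\nu_N$. We write $\<f\>$
for the expectation under $\nu_N$, and $\|f\|^2=\<|f|^2\>$. Let
$\sigma^j\eta$ be the configuration $\eta$ with $\eta(j)$ and
$\eta(j+1)$ exchanged, and set
\begin{equation*}
\nabla_j f = f\circ\sigma^j - f\;,\qquad d_j=\eta(j)-\eta(j+1)\;,\qquad
(\tau_j\Psi)(\eta)=\Psi(\eta(j+\cdot))\;.
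\end{equation*}

For a cylinder function $\Psi$, let $\hat\Psi(r)$ be its mean under the
Bernoulli product measure of density $r$. Given $r$, put
$\bar\eta(j)=\eta(j)-r$ and $\bar\eta_B=\prod_{j\in B}\bar\eta(j)$. Then
\begin{equation}
\label{exp}
\Psi \;=\; \hat\Psi(r)+\sum_{B\neq\varnothing}\Psi_B(r)\,\bar\eta_B\;,
\qquad \sum_{|B|=n}\Psi_B(r)=\frac{\hat\Psi^{(n)}(r)}{n!}\;,
\end{equation}
where the sum is finite and the coefficients are polynomials in $r$.
Unless otherwise stated, $\bar\eta$ is centered at $r=\rho_N$.

Fix a strictly positive cylinder function $c$ which depends neither on
$\eta(0)$ nor on $\eta(1)$. We assume the \emph{gradient} condition: for
some cylinder function $h$,
\begin{equation}
\label{grad}
w \;:=\; d_0\, c \;=\; h-\tau_1h\;.
\end{equation}
These are the bulk rates of \cite{cl}. An example is
$c=1+\alpha[\eta(-1)+\eta(2)]$, $\alpha>-1/2$. Let $g=d_0^2\,c/2$. The
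\emph{diffusivity} and the \emph{mobility} are
\begin{equation*}
D(r)=\hat c(r)\;,\qquad \chi(r)=\hat g(r)=r(1-r)D(r)\;.
\end{equation*}
Take the covariance of both sides of \eqref{grad} with $k\,\eta(k)$ and
sum over $k$. This gives $\hat h'=D$, as in \cite[Section 6]{cl}. When
the argument is omitted, $D$, $\chi$, $\chi'$ and $\chi''$ are evaluated
at $\rho$. We also set $\mf c=\rho(1-\rho)$.

Fix an external field $E\in\bb R$, and let $\eta_t$ be the Markov chain
on $\Sigma_N$ with generator
\begin{equation*}
L_Nf \;=\; N^2\sum_{j\in\bb T_N}(\tau_jc)\, e^{Ed_j/2N}\,\nabla_jf\;.
\end{equation*}

\subsection{Current and activity}

Let $Q_t$ be the number of jumps to the right minus the number of jumps
to the left in $[0,t]$, and let $K_t$ be the total number of jumps. The
chain is irreducible, so that the limit
\begin{equation*}
\Lambda_N(\lambda,\kappa)\;=\;\lim_{t\to\infty}\frac 1t\log
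\bb E\Big[\exp\Big\{\frac{\lambda Q_t}{N}+\frac{\kappa K_t}{N^2}\Big\}\Big]
\end{equation*}
exists and does not depend on the initial state. Set
\begin{equation}
\label{bu}
b\;=\;\lambda(\lambda+E)+2\kappa\;,\qquad
u\;=\;\frac{b\,\chi\,\chi''}{2\pi^2D^2}\;\cdot
\end{equation}
The \emph{homogeneous phase} $\mc H$ is the interior of the set of
$(\lambda,\kappa)\in\bb R^2$ such that
$N^{-1}\Lambda_N(\lambda,\kappa)\to b\chi$. This is the value which the
Macroscopic Fluctuation Theory assigns to the flat profile.

\begin{proposition}
\label{p0}
There exists $b_0>0$ such that $\mc H$ contains all points with
$|b|<b_0$. If the mobility is concave on $[0,1]$, then $\mc H$ contains
all points with $b>-b_0$.
\end{proposition}

\begin{theorem}
\label{t1}
For every $(\lambda,\kappa)\in\mc H$ such that $u<1$,
\begin{equation*}
\lim_{N\to\infty}\big\{\Lambda_N(\lambda,\kappa)-N\,b\,\chi(\rho_N)\big\}
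\;=\; D\,\mc F(u)\;.
\end{equation*}
\end{theorem}

Up to boundary points, the assumptions cannot be weakened. An open set
on which the conclusion holds is contained in $\mc H$, and $\mc F(u)$ is
not real for $u>1$. If the mobility is concave and $E=\kappa=0$, the
theorem applies to all $\lambda\in\bb R$.

Weight the trajectories on $[0,2t]$ by
$\exp\{\lambda Q_{2t}/N+\kappa K_{2t}/N^2\}$ and normalize. As
$t\to\infty$, the law of $\eta_t$ converges to a measure
$\mu_N^{\lambda,\kappa}$, the \emph{tilted stationary state}. Let
\begin{equation*}
Y_k\;=\;\frac 1{\sqrt N}\sum_{j\in\bb T_N}e^{-2\pi ikj/N}\,\bar\eta(j)\;,
\qquad Z_k\;=\;\frac{|Y_k|^2}{\mf c}\;\cdot
\end{equation*}

\begin{corollary}
\label{c1}
Under the assumptions of Theorem \ref{t1}, for every $p\ge1$,
\begin{equation*}
\lim_{N\to\infty}\int |Y_p|^2\,d\mu_N^{\lambda,\kappa}
\;=\;\frac{\mf c\, p}{\sqrt{p^2-u}}\;\cdot
\end{equation*}
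\end{corollary}

This is the structure factor predicted in \cite{bdlw, jts}.

\subsection{Cumulants}

The derivatives of $\Lambda_N$ at the origin are the joint cumulants of
$Q_t/N$ and $K_t/N^2$ per unit of time, in the limit $t\to\infty$.

\begin{theorem}
\label{t2}
There exists a neighborhood of the origin in $\bb C^2$ to which
$\Lambda_N$ extends holomorphically for all large $N$, and on which the
convergence of Theorem \ref{t1} is uniform. In particular, all partial
derivatives at the origin converge.
\end{theorem}

Let $B_n$ be the Bernoulli numbers. By the binomial series and Euler's
formula for $\zeta(2n)$,
\begin{equation*}
\mc F(u)\;=\;\sum_{n\ge1}\frac{B_{2n-2}}{n!\,(n-1)!}\,(-\pi^2u)^n\;,
\qquad |u|<1\;.
\end{equation*}
Theorem \ref{t2} therefore yields the formula of \cite{adlw}: for $E=0$
and $n\ge2$,
\begin{equation*}
\lim_{N\to\infty}\partial_\lambda^{2n}\Lambda_N(0,0)\;=\;
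\frac{(2n)!\,B_{2n-2}}{n!\,(n-1)!}\; D\,
\Big(-\frac{\chi\chi''}{2D^2}\Big)^n\;.
\end{equation*}
For instance, the fourth cumulant converges to $(\chi\chi'')^2/(2D^3)$.

\section{Proof of the main results}
\label{s3}

Theorem \ref{t1} and Corollary \ref{c1} follow from a result on
principal eigenvalues, Theorem \ref{t3} below. Throughout, $N$ is large,
and $C$ is a constant which does not depend on $N$ and may change from
line to line. Let
\begin{equation*}
S=N^2\sum_j(\tau_jc)\nabla_j\;,\qquad A=N\sum_j(\tau_jw)\nabla_j\;,\qquad
V=\sum_j\tau_jg-N\chi(\rho_N)\;.
\end{equation*}
The operator $S$ is symmetric in $L^2(\nu_N)$. Since $\sum_j\tau_jw=0$
and $w\circ\sigma^0=-w$, the operator $A$ is antisymmetric. For real
$a$ with $|a|<N$, $S+aA$ is an irreducible Markov generator which leaves
$\nu_N$ invariant. Set
\begin{equation*}
\mc E(f)=-\<fSf\>=\frac{N^2}2\sum_j\<(\tau_jc)(\nabla_jf)^2\>\;,\qquad
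\|f\|_{\mc E}^2=\|f\|^2+\mc E(f)\;.
\end{equation*}

By the Feynman--Kac formula, $\Lambda_N$ is the principal eigenvalue of
\begin{equation*}
f\;\mapsto\; N^2\sum_j(\tau_jc)\,d_j^2\,\Big\{
e^{\kappa/N^2+(\lambda+E/2)d_j/N}f\circ\sigma^j-e^{Ed_j/2N}f\Big\}\;.
\end{equation*}
Write $e^{xd_j}=\cosh x+d_j\sinh x$ for $d_j=\pm1$, and use
$\sum_j\tau_jw=0$. The operator becomes
\begin{equation}
\label{tilt}
s_N\,\big\{S+a_NA+b_NV+b_NN\chi(\rho_N)\big\}\;,
\end{equation}
where
\begin{gather*}
s_N=e^{\kappa/N^2}\cosh\frac{\lambda+E/2}N\;,\qquad
a_N=N\tanh\frac{\lambda+E/2}N\;,\\
b_N=2N^2\Big\{1-\frac{\cosh(E/2N)}{s_N}\Big\}\;.
\end{gather*}
Note that $a_N$ is bounded and does not depend on $\kappa$, and that
$s_N-1$ and $b_N-b$ are $O(N^{-2})$, uniformly on bounded subsets of
$\bb C^2$.

Fix a bounded real sequence $a_N$. For $W:\Sigma_N\to\bb R$, let
$\theta_N(W)$ be the principal eigenvalue of $S+a_NA+W$. Let $f$ and
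$f^*$ be positive eigenfunctions of this operator and of its adjoint
$S-a_NA+W$, and let $\mu_W=ff^*\nu_N/\<ff^*\>$. By Perron--Frobenius
theory, $\theta_N$ is convex and increasing, its derivative at $W$ is
the measure $\mu_W$, and $\mu_N^{\lambda,\kappa}=\mu_{b_NV}$. Moreover,
\begin{equation}
\label{two}
\<W\>\;\le\;\theta_N(W)\;\le\;\sup_{\|f\|=1}\big\{\<Wf^2\>-\mc E(f)\big\}\;.
\end{equation}
The lower bound is the tangent inequality at $W=0$. For the upper bound,
multiply the eigenvalue equation by $f$ and integrate. As $|V|\le CN$,
\eqref{tilt} gives
\begin{equation}
\label{red}
\Lambda_N(\lambda,\kappa)\;=\;N\,b\,\chi(\rho_N)+\theta_N(bV)+O(1/N)\;.
\end{equation}
We shall prove in Section \ref{s4} that
\begin{equation}
\label{form}
|\<Vf_1f_2\>|+|\<Z_pf_1f_2\>|\;\le\;C\,\|f_1\|_{\mc E}\|f_2\|_{\mc E}\;.
\end{equation}

Given $b$, define $u$ by \eqref{bu}, and let
\begin{equation*}
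q=b\,\chi''\mf c=2\pi^2Du\;,\qquad \gamma_k=4\pi^2k^2D\;,\qquad
\alpha_k(x)=\frac12\Big\{1-\sqrt{1-2x/\gamma_k}\Big\}\;.
\end{equation*}

\begin{theorem}
\label{t3}
Assume that $u<1$ and that $\theta_N(tbV)=o(N)$ for some $t>1$. Fix
$p\ge1$. Then, for all $\beta$ close enough to $0$,
\begin{equation*}
\lim_{N\to\infty}\theta_N(bV+\beta Z_p)\;=\;\beta-\frac q2+
\sum_{k\ge1}2\gamma_k\,\alpha_k(q+\beta\delta_{k,p})^2\;.
\end{equation*}
\end{theorem}

\begin{proof}
Let $W=bV+\beta Z_p$. The proof has three steps.

\smallskip\noindent{\bf Step 1: An entropy bound.}
By Proposition \ref{coer} and \eqref{form}, if $\beta$ is small there
exist $\delta>0$, $C_0<\infty$ and events $\Gamma_N$, of exponentially
small $\nu_N$-probability, such that
$\widetilde W=W-C_0N\one_{\Gamma_N}$ satisfies
\begin{equation}
\label{co2}
\<\widetilde Wf^2\>\;\le\;(1-\delta)\,\mc E(f)+C\|f\|^2
\quad\text{for all $f$}\;.
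\end{equation}
Fix $1<t_2<t$. The potential $t_2W$ is a convex combination of $tbV$ and
of a fixed multiple of $\beta Z_p$. For small $\beta$, the eigenvalue of
the latter is bounded, by \eqref{two} and \eqref{form}. Hence
$\theta_N(t_2W)\le o(N)$, and Proposition \ref{conf} shows that
$\mu_W(\Gamma_N)$ is exponentially small. By monotonicity and convexity,
\begin{equation*}
\theta_N(W)-C_0N\mu_W(\Gamma_N)\;\le\;\theta_N(\widetilde W)\;\le\;\theta_N(W)\;.
\end{equation*}
It is thus enough to find the limit of
$\tilde\theta_N=\theta_N(\widetilde W)$.

Let $f_N>0$ be the corresponding eigenfunction, with $\|f_N\|=1$. We have
$\tilde\theta_N=\<\widetilde Wf_N^2\>-\mc E(f_N)$ and
$\tilde\theta_N\ge\<\widetilde W\>\ge-C$. By \eqref{co2}, both
$\tilde\theta_N$ and $\mc E(f_N)$ are bounded. By the logarithmic Sobolev
inequality \eqref{lsi}, so is the entropy $\<f_N^2\log f_N^2\>$. Jensen's
inequality for the measure $f_N^2\nu_N$ then gives
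\begin{equation}
\label{mass}
\<f_N\>\;\ge\;\exp\big\{-\tfrac12\<f_N^2\log f_N^2\>\big\}\;\ge\;1/C\;.
\end{equation}

By the central limit theorem for sampling without replacement, the law
of $(Z_k)_{k\ge1}$ under $\nu_N$ converges to the law $\mf m$ of
independent mean-one exponential variables. By Lemma \ref{gauss}, all
moments of $Z_k$ are bounded, uniformly in $k$ and $N$. Since
$\|f_N\|=1$, every subsequence has a further subsequence along which
$\tilde\theta_N\to\theta$ and
\begin{equation*}
\<F(Z)f_N\>\;\to\;\int F f_\infty\,d\mf m
\end{equation*}
for all continuous $F$ of polynomial growth which depend on finitely
many coordinates. Here $f_\infty\in L^2(\mf m)$ is nonnegative, and it
is not zero by \eqref{mass}. We work along this subsequence and identify
$\theta$.

\smallskip\noindent{\bf Step 2: The limit equation.}
Write $U_N\simeq U'_N$ if $\<f_N(U_N-U_N')\>\to0$. Fix $m\ge1$ and
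$F\in C_c^\infty(\bb R^m)$, and denote also by $F$ the function
$F(Z_1,\dots,Z_m)$. As $N\nu_N(\Gamma_N)^{1/2}\to0$, the eigenvalue
equation gives
\begin{equation}
\label{eig}
\tilde\theta_NF\;\simeq\;SF-a_NAF+bVF+\beta Z_pF\;.
\end{equation}

We start with $SF$ and $AF$. Let $e_{2k-1}(x)=\sqrt2\cos(2\pi kx)$,
$e_{2k}(x)=\sqrt2\sin(2\pi kx)$, and
$X(e)=N^{-1/2}\sum_je(j/N)\bar\eta(j)$. With $X_i=X(e_i)$, we have
$Z_k=(X_{2k-1}^2+X_{2k}^2)/2\mf c$. Thus $F=\Phi(X_1,\dots,X_{2m})$ for
some $\Phi\in C_c^\infty$. Since
\begin{equation}
\label{inc}
\nabla_jX(e)\;=\;N^{-3/2}d_j\,e'(j/N)+O(N^{-5/2})\;,
\end{equation}
$\|\Phi_1(X)\|_{\mc E}$ is bounded for every $\Phi_1\in C_c^\infty$. Let
$\Psi$ be a cylinder function and $e$ a linear combination of the $e_i$.
Expand $\Psi$ as in \eqref{exp} and apply \eqref{deg2} to the terms with
$|B|\ge2$. This yields
\begin{equation}
\label{bg}
\Phi_1(X)\,\frac1{\sqrt N}\sum_je(j/N)\,\tau_j\Psi\;\simeq\;
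\hat\Psi'(\rho)\,\Phi_1(X)\,X(e)\;.
\end{equation}
By \eqref{grad}, \eqref{inc} and Taylor's formula, up to errors which
vanish uniformly,
\begin{gather*}
SF=\sum_i\partial_i\Phi\,\frac1{\sqrt N}\sum_je_i''(j/N)\,\tau_jh
+\sum_{i,i'}\partial_i\partial_{i'}\Phi\,\frac1N\sum_j(e_i'e_{i'}')(j/N)\,\tau_jg\;,\\
AF=\sum_i\partial_i\Phi\,\frac2{\sqrt N}\sum_je_i'(j/N)\,\tau_jg\;.
\end{gather*}
By Lemma \ref{gauss}, the last average in $SF$ converges in $L^2(\nu_N)$
to $\chi\int_0^1e_i'e_{i'}'$. Apply \eqref{bg} to the other sums. We get
$AF\simeq2\chi'\sum_i\partial_i\Phi\,X(e_i')$. This is zero, because
$\Phi$ is invariant under the rotations of each plane
$(x_{2k-1},x_{2k})$. In the variables $z_k$, the result for $S$ reads
\begin{equation}
\label{SA}
AF\simeq0\;,\qquad SF\simeq\mc GF\;,\qquad
\mc G=\sum_{k\ge1}2\gamma_k\big\{z_k\partial_{z_k}^2+(1-z_k)\partial_{z_k}\big\}\;.
\end{equation}
In the same way, $\|F\|_{\mc E}^2$ converges to
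\begin{equation*}
\|F\|_{\mf m}^2\;:=\;\int\Big\{F^2+\sum_k2\gamma_kz_k(\partial_{z_k}F)^2\Big\}\,d\mf m\;.
\end{equation*}

We turn to the potential. The number of particles is fixed, so the
terms of degree one cancel and
$V=\sum_{|B|\ge2}g_B(\rho_N)\sum_j\bar\eta_{B+j}$. Translate each set $B$
so that $\max B=0$, and let $B'=B\setminus\{0\}$. Fix $0<\epsilon\le1/8$
and let $\ell=\lfloor\epsilon N\rfloor$. By Lemma \ref{repl}, in
$\<f_NVF\>$ we may replace $\sum_j\bar\eta_{B+j}$ by
\begin{equation*}
R_B\;=\;\sum_j\bar\eta_{B'+j}\,\frac1{\ell^2}\sum_{y,y'=0}^{\ell-1}\bar\eta(j+y+y')
\;=\;\sum_{-N/2<k\le N/2}\phi_N(k)\,Y_k\,\overline{Y_k^{B'}}\;,
\end{equation*}
with an error at most $C\sqrt\epsilon\,\|F\|_{\mc E}$. In this formula,
\begin{equation*}
\phi_N(k)=\Big(\frac1\ell\sum_{y=0}^{\ell-1}e^{2\pi iky/N}\Big)^2\;,\qquad
Y_k^{B'}=\frac1{\sqrt N}\sum_je^{-2\pi ikj/N}\bar\eta_{B'+j}\;.
\end{equation*}
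We have $Y_0=0$ and $|\phi_N(k)|\le C(\epsilon k)^{-2}$. By Lemma
\ref{gauss}, the fourth moments of $Y_k$ and $Y_k^{B'}$ are bounded
uniformly in $k$. We may therefore pass to the limit in $\<f_NFR_B\>$
term by term.

If $|B'|\ge2$, each term vanishes by \eqref{deg2}, since
$\|FY_k\|_{\mc E}$ is bounded. If $|B'|=1$, then $Y_k^{B'}$ equals $Y_k$
times a phase which tends to $1$, and
\begin{equation*}
\<f_NFR_B\>\;\to\;2\mf c\sum_{k\ge1}\phi^\epsilon_k\int z_kFf_\infty\,d\mf m\;,
\qquad \phi^\epsilon_k=\operatorname{Re}\Big(\int_0^1e^{2\pi i\epsilon ky}dy\Big)^2\;.
\end{equation*}
The square is the Fourier transform, at $\epsilon k$, of the triangular
density on $[0,2]$. This density vanishes on $\epsilon^{-1}\bb Z$, so
that $1+2\sum_{k\ge1}\phi^\epsilon_k=0$ by Poisson's formula. By
\eqref{exp}, $\sum_{|B|=2}g_B(\rho_N)\to\chi''/2$. Combining this with
\eqref{eig} and \eqref{SA}, we obtain
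\begin{equation}
\label{lim}
\Big|\int\big\{\theta F-\mc GF-U_\epsilon F\big\}f_\infty\,d\mf m\Big|
\;\le\;C\sqrt\epsilon\,\|F\|_{\mf m}\;,
\end{equation}
where $C$ depends neither on $\epsilon$ nor on $F$, and
\begin{equation*}
U_\epsilon=\beta-\frac q2+\sum_{k\ge1}q^\epsilon_k\,(z_k-1)\;,\qquad
q^\epsilon_k=q\,\phi^\epsilon_k+\beta\delta_{k,p}\;.
\end{equation*}

\smallskip\noindent{\bf Step 3: A Gaussian test function.}
Recall that $2q/\gamma_k=u/k^2$ with $u<1$, that $|\phi^\epsilon_k|\le1$,
and that $\phi^\epsilon_k\to1$ as $\epsilon\to0$. For $\beta$ and
$\epsilon$ small, $2q^\epsilon_k/\gamma_k$ is thus bounded above by a
constant smaller than $1$. The numbers
$\alpha^\epsilon_k=\alpha_k(q^\epsilon_k)$ then satisfy, uniformly in
$k$ and $\epsilon$,
\begin{equation}
\label{al}
\alpha^\epsilon_k\le\tfrac12-\tfrac1C\;,\qquad
|\alpha^\epsilon_k|\le\frac C{k^2}\;,\qquad
2\gamma_k\big[(\alpha^\epsilon_k)^2-\alpha^\epsilon_k\big]+q^\epsilon_k=0\;.
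\end{equation}
Let $\psi_{\epsilon,m}=\exp\sum_{k\le m}\alpha^\epsilon_kz_k$. By
\eqref{al}, these functions are bounded in the norm $\|\cdot\|_{\mf m}$,
and in $L^s(\mf m)$ for some $s>2$. Their products with polynomials
belong to $L^2(\mf m)$. Hence \eqref{lim} extends to
$F=\psi_{\epsilon,m}$: multiply by $\prod_{k\le m}\vartheta(z_k/R)$, with
$\vartheta$ a smooth cutoff, and let $R\to\infty$. By the identity in
\eqref{al},
\begin{equation*}
(\mc G+U_\epsilon)\psi_{\epsilon,m}=\Big\{\beta-\frac q2+
\sum_{k\le m}2\gamma_k(\alpha^\epsilon_k)^2+
\sum_{k>m}q^\epsilon_k(z_k-1)\Big\}\psi_{\epsilon,m}\;.
\end{equation*}
By independence, the contribution of the last sum has $L^2(\mf m)$ norm
at most $C\{\sum_{k>m}(q_k^\epsilon)^2\}^{1/2}$, which vanishes as
$m\to\infty$.

Let $m\to\infty$ and then $\epsilon\to0$. Put
$\alpha_k=\alpha_k(q+\beta\delta_{k,p})$. The functions
$\psi_{\epsilon,m}$ converge almost surely, and hence in $L^2(\mf m)$, to
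$\psi=\exp\sum_k\alpha_kz_k>0$. We conclude that
\begin{equation*}
\Big\{\theta-\beta+\frac q2-\sum_{k\ge1}2\gamma_k\alpha_k^2\Big\}
\int\psi f_\infty\,d\mf m\;=\;0\;.
\end{equation*}
The integral is positive, and the theorem is proved.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{t1} and Corollary \ref{c1}]
The set $\mc H$ is open and $a_N$ does not depend on $\kappa$. Changing
$\kappa$ slightly in \eqref{red}, we get $\theta_N(tbV)=o(N)$ for some
$t>1$, so that Theorem \ref{t3} applies. For $\beta=0$ its right hand
side equals $D\mc F(u)$, which proves Theorem \ref{t1}.

The convex functions $\beta\mapsto\theta_N(b_NV+\beta Z_p)$ differ from
those of Theorem \ref{t3} by $O(1/N)$. Their limit is differentiable at
$0$, with derivative $(1-u/p^2)^{-1/2}$. Their derivatives at $0$, which
equal $\int Z_p\,d\mu_N^{\lambda,\kappa}$, thus converge to this number.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p0}]
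By \eqref{two} and \eqref{form}, there exists $b_0>0$ such that
\begin{equation}
\label{small}
|\theta_N(bV)|\;\le\;C|b|\quad\text{for }|b|<b_0\;.
\end{equation}
If the mobility is concave and $b\ge0$, then \eqref{Vblock} and Jensen's
inequality give $b\<Vf^2\>\le Cb\{M^{-2}\mc E(f)+M\|f\|^2\}$ for every
$M$. Taking $M$ large, we see from \eqref{two} that $\theta_N(bV)$ is
bounded. In both cases, the claim follows from \eqref{red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{tilt} and Proposition \ref{holo}, the functions
$\Lambda_N-Nb\chi(\rho_N)$ extend holomorphically to a fixed polydisc
around the origin, on which they are uniformly bounded. By Proposition
\ref{p0} and Theorem \ref{t1}, they converge to $D\mc F(u)$ at the real
points near the origin. The result follows from Montel's theorem and the
identity theorem.
\end{proof}

\section{Entropy estimates}
\label{s4}

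In the first two lemmas, $\<\cdot\>$ refers to the uniform measure on the
configurations of $\bb T_n$ with $k$ particles, and $\bar\eta$ is
centered at $r=k/n$. The constants depend only on the set $B$, and $n$
is large. Let
\begin{equation*}
\mc D_n(f)=n^2\sum_{j=1}^{n-1}\<(\nabla_jf)^2\>\;,\qquad
\|f\|_*^2=\<f^2\>+\mc D_n(f)\;.
\end{equation*}
The bond $\{n,1\}$ does not appear in $\mc D_n$. We rely on the
logarithmic Sobolev inequality for the simple exclusion process on an
interval \cite{y2, ly}: there exists a constant $C$ such that, for all
$n$, $k$ and $f$,
\begin{equation}
\label{lsi}
\Ent(f^2)\;:=\;\<f^2\log f^2\>-\<f^2\>\log\<f^2\>\;\le\;C\,\mc D_n(f)\;.
\end{equation}
On $\Sigma_N$ we have $\mc D_N\le C\mc E$, because $c$ is bounded below.

\begin{lemma}
\label{gauss}
Let $B\neq\varnothing$, let $\omega:\bb T_n\to[-1,1]$ be supported in an
arc of $\ell\le n$ sites, and let $X=\sum_j\omega(j)\bar\eta_{B+j}$. Then
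\begin{equation*}
\big\<e^{X^2/C\ell}\big\>\le C\;,\qquad \<X^2f^2\>\le C\,\ell\,\|f\|_*^2\;.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $0<k<n$. Splitting the arc in five, we may also
assume that $X$ depends on $n'\le n/2$ sites. On these sites, the density
of the uniform measure with respect to the Bernoulli measure of density
$r$ has the form
\begin{equation*}
P[\mathrm{Bin}(n-n',r)=k-k']\,\big/\,P[\mathrm{Bin}(n,r)=k]\;.
\end{equation*}
By Stirling's formula, the numerator is at most $C[nr(1-r)]^{-1/2}$ and
the denominator is at least $C^{-1}[nr(1-r)]^{-1/2}$. The density is
thus bounded. Under the Bernoulli measure, $X$ splits into a bounded
number of sums of independent, centered, bounded variables, and the
first bound follows from Hoeffding's inequality. The second one follows
from the first, from the entropy inequality and from \eqref{lsi}.
\end{proof}

The averaging in the next lemma is the one of \cite{jm}.

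\begin{lemma}
\label{repl}
Assume that $|B|\ge2$ and $\max B=0$, and let $B'=B\setminus\{0\}$. For
$\omega:\bb T_n\to[-1,1]$ and $1\le\ell\le n/8$, let
\begin{equation*}
T=\sum_j\omega(j)\,\bar\eta_{B+j}\;,\qquad
R=\sum_j\omega(j)\,\bar\eta_{B'+j}\,\frac1{\ell^2}\sum_{y,y'=0}^{\ell-1}\bar\eta(j+y+y')\;.
\end{equation*}
Then
\begin{equation*}
|\<(T-R)f_1f_2\>|\le C\sqrt{\ell/n}\;\|f_1\|_*\|f_2\|_*\;,\qquad
|\<Rf_1f_2\>|\le C\,\frac n\ell\,\|f_1\|_*\|f_2\|_*\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $P(x)$ be the fraction of the pairs $(y,y')$ such that $y+y'>x$. A
summation by parts gives
\begin{equation*}
T-R=\sum_jX_j\,d_j\;,\qquad
X_j=\sum_{x=0}^{2\ell}P(x)\,\omega(j-x)\,\bar\eta_{B'+j-x}\;.
\end{equation*}
The function $X_j$ depends neither on $\eta(j)$ nor on $\eta(j+1)$.
Hence $\<X_jd_jf_1f_2\>=-\frac12\<X_jd_j\nabla_j(f_1f_2)\>$, and
\begin{equation*}
|\<X_jd_jf_1f_2\>|\;\le\;\|X_jf_1\|\,\|\nabla_jf_2\|+\|X_jf_2\|\,\|\nabla_jf_1\|\;.
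\end{equation*}
By Lemma \ref{gauss}, $\|X_jf\|\le C\sqrt\ell\,\|f\|_*$. The exchange of
the sites $n$ and $1$ is a product of the other exchanges, each one used
at most twice. Therefore
$\sum_{j\in\bb T_n}\|\nabla_jf\|\le3\sum_{j<n}\|\nabla_jf\|\le3n^{-1/2}\|f\|_*$,
which proves the first bound. For the second one, write
\begin{equation*}
R=\frac1{\ell^2}\sum_j\Big(\sum_{y=0}^{\ell-1}\omega(j-y)\bar\eta_{B'+j-y}\Big)
\Big(\sum_{y'=0}^{\ell-1}\bar\eta(j+y')\Big)\;,
\end{equation*}
and apply the Schwarz inequality and Lemma \ref{gauss} to each term.
\end{proof}

Choosing $\ell=\lfloor n/8\rfloor$, we get for every $B$ with $|B|\ge2$
and every $|\omega|\le1$
\begin{equation}
\label{deg2}
\Big|\Big\<f_1f_2\sum_j\omega(j)\,\bar\eta_{B+j}\Big\>\Big|
\;\le\;C\,\|f_1\|_*\|f_2\|_*\;.
\end{equation}
This proves \eqref{form} for $V$. For $Z_p$, it follows from Lemma
\ref{gauss}.

We return to $\Sigma_N$. Fix $M\ge3$, and divide $\bb T_N$ in consecutive
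intervals $I_i=\{x_{i-1}+1,\dots,x_i\}$, $i\in\bb T_M$, of lengths
$n_i=N/M+O(1)$. Let $r_i$ be the density of particles in $I_i$. Below,
$C$ does not depend on $M$, while $C_M$ may.

\begin{lemma}
\label{block}
Let $\Psi$ be a cylinder function, and let $\zeta_i$ be functions of
$(r_1,\dots,r_M)$ such that $|\zeta_i|\le1$. Then
\begin{equation*}
\Big|\Big\<f^2\sum_i\zeta_i\sum_{j\in I_i}\big[\tau_j\Psi-\hat\Psi(r_i)\big]\Big\>\Big|
\;\le\;C\,\big\{M^{-2}\mc E(f)+M\|f\|^2\big\}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Condition on the configuration outside $I_i$. This fixes $\zeta_i$ and
$r_i$, and leaves the uniform measure on $I_i$. Identify $I_i$ with
$\bb T_{n_i}$, which modifies a bounded number of terms, and expand
$\Psi$ by \eqref{exp} at $r=r_i$. The terms of degree one cancel. By
\eqref{deg2}, the $i$-th block contributes at most
$C\{\|f\|^2+n_i^2\sum_{j\in I_i}\<(\nabla_jf)^2\>\}$. Now sum over $i$.
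\end{proof}

In particular,
\begin{equation}
\label{Vblock}
\Big|\Big\<f^2\Big\{V-\sum_in_i\big[\chi(r_i)-\chi(\rho_N)\big]\Big\}\Big\>\Big|
\;\le\;C\,\big\{M^{-2}\mc E(f)+M\|f\|^2\big\}\;.
\end{equation}

\begin{proposition}
\label{coer}
Assume that $u<1$. There exist $\delta_0>0$, $c_1>0$, $C_0<\infty$, and
events $\Gamma_N$ with $\nu_N(\Gamma_N)\le e^{-c_1N}$, such that for all
large $N$ and all $f$,
\begin{equation*}
b\<Vf^2\>\;\le\;(1-\delta_0)\,\mc E(f)+C_0\|f\|^2+C_0N\<\one_{\Gamma_N}f^2\>\;.
\end{equation*}
\end{proposition}

\begin{proof}
Let $u_+=\max\{u,0\}$, and fix $\delta>0$ such that $u_++\delta<1-4\delta$.
Take $M$ so large that $M^2\sin^2(\pi/M)\ge(1-\delta)\pi^2$. Then take
$0<\varsigma\le M^{-2}$ such that, for $|r-\rho|\le\varsigma$,
\begin{equation}
\label{near}
D(r)\ge(1-\delta)D\;,\qquad
\frac b2\,\chi''(r)\le(u_++\delta)\,\frac{\pi^2D^2}\chi\;\cdot
\end{equation}
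For $j\in I_i$, let $t_j=(j-x_{i-1})/n_i$. Let $\Gamma'$ be the event
that $|r_i-\rho|>\varsigma$ for some $i$. Let $\Gamma''$ be the event
that, for some $i$, one of the sums $\sum_{j\in I_i}t_j\,\tau_jg$ and
$\sum_{j\in I_i}(1-t_j)\,\tau_jg$ exceeds $(1+\delta)\chi N/2M$. By
\eqref{exp} and Lemma \ref{gauss}, $\Gamma_N=\Gamma'\cup\Gamma''$ has
exponentially small probability.

Let $\bar r=M^{-1}\sum_ir_i=\rho_N+O(M/N)$, and set
\begin{equation*}
v=\one_{\Gamma_N^c}\,\frac{\pi^2D^2}\chi\,\frac NM\sum_i(r_i-\bar r)^2\;.
\end{equation*}
Denote by $\mf r$ any quantity whose absolute value is at most
\begin{equation*}
CM^{-2}\mc E(f)+C_M\big\{\|f\|^2+N\<\one_{\Gamma_N}f^2\>\big\}\;.
\end{equation*}
By \eqref{Vblock}, \eqref{near} and a Taylor expansion around $\bar r$,
\begin{equation}
\label{up}
b\<Vf^2\>\;\le\;(u_++\delta)\<vf^2\>+\mf r\;.
\end{equation}

It remains to bound $v$ by the Dirichlet form. Let $H$ be a function
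such that $H\circ\sigma^j=H$, and let $\bar f=(f+f\circ\sigma^j)/2$. Then
$\<f^2H\tau_jw\>=-\<H(\tau_jw)\bar f\,\nabla_jf\>$. By Young's inequality
and the convexity of the square,
\begin{equation}
\label{ibp}
-N\<f^2H\tau_jw\>-\<f^2H^2\tau_jg\>\;\le\;\frac{N^2}2\<(\tau_jc)(\nabla_jf)^2\>\;.
\end{equation}
Define $H_i=(D/2\chi)M(r_{i+1}-r_i)$, and
$H(j)=(1-t_j)H_{i-1}+t_jH_i$ for $j\in I_i$. The function $H(j)$ is
invariant under $\sigma^j$ unless $j$ is one of the $M$ points $x_i$. At
those points it differs from its $\sigma^j$-symmetrization by at most
$C_M/N$. Summing \eqref{ibp} over $j$, we get
\begin{equation}
\label{ibp2}
\Big\<f^2\Big\{-N\sum_jH(j)\,\tau_jw-\sum_jH(j)^2\,\tau_jg\Big\}\Big\>
\;\le\;\mc E(f)+C_M\|f\|^2\;.
\end{equation}

By \eqref{grad}, the first term inside the braces equals
\begin{equation*}
-\sum_i\frac N{n_i}\,(H_i-H_{i-1})\sum_{j\in I_i}\tau_jh\;.
\end{equation*}
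Outside $\Gamma'$, the coefficients are bounded by $CM^2\varsigma\le C$.
On $\Gamma'$, the whole expression is bounded by $C_MN$. By Lemma
\ref{block}, we may thus replace it, with an error $\mf r$, by
$N\sum_iH_i[\hat h(r_{i+1})-\hat h(r_i)]$. Let
\begin{equation*}
J=\frac{D^2}{4\chi}\,NM\sum_i(r_{i+1}-r_i)^2\;.
\end{equation*}
Outside $\Gamma_N$, the previous sum is at least $2(1-\delta)J$, by
\eqref{near} and because $\hat h'=D$. On the same set, the inequality
$H(j)^2\le(1-t_j)H_{i-1}^2+t_jH_i^2$ gives
$\sum_jH(j)^2\tau_jg\le(1+\delta)J$. Finally,
\begin{equation*}
\sum_i(r_{i+1}-r_i)^2\;\ge\;4\sin^2(\pi/M)\sum_i(r_i-\bar r)^2\;,
\end{equation*}
so that $J\ge(1-\delta)v$. Hence \eqref{ibp2} implies that
$(1-4\delta)\<vf^2\>\le\mc E(f)+\mf r$. Insert this in \eqref{up} and
choose $M$ large enough.
\end{proof}

\section{The tilted stationary state}
\label{s5}

We show here that an event which is exponentially unlikely under $\nu_N$
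remains so under $\mu_W$, provided a slightly larger multiple of $W$ has
a sub-extensive eigenvalue.

\begin{proposition}
\label{conf}
Let $W=W_N$ be potentials such that $|\<Wf^2\>|\le C\|f\|^2_{\mc E}$ for
all $f$, and such that $\theta_N(t_2W)\le o(N)$ for some $t_2>1$. If
$\nu_N(\Gamma_N)\le e^{-c_1N}$ for some $c_1>0$, then
$\mu_W(\Gamma_N)\le e^{-c_2N}$ for some $c_2>0$ and all large $N$.
\end{proposition}

The proof rests on three assertions. Let $L=S+a_NA$ and
$\theta_t=\theta_N(tW)$. The function $t\mapsto\theta_t$ is convex, it
vanishes at $0$, and $\theta_t\ge t\<W\>\ge-Ct$. Hence $\theta_t=o(N)$ on
$[0,t_2]$. Let $f_t$ and $f_t^*$ be the positive eigenfunctions of $L+tW$
and of its adjoint, normalized by $\<\log f_t\>=\<\log f^*_t\>=0$. Fix
$t_1\in(1,t_2)$. The first assertion is an instance of Herbst's argument.

\begin{asser}
\label{a1}
There exists $s_0>0$ such that $\log\<f^{\pm s_0}\>=o(N)$ whenever $f$ is
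one of the functions $f_1$, $f_1^*$, $f_{t_1}$, $f_{t_1}^*$.
\end{asser}

\begin{proof}
We treat $f=f_t$. For $f^*_t$, change the sign of $a_N$. Let
$0<|s|\le1/2$. The jump rates $r_j=N^2(\tau_jc)(1+a_Nd_j/N)$ of $L$ are
at least $N^2/C$. Since $\<Lf^s\>=0$,
\begin{equation*}
\<f^{s-1}Lf\>\;=\;\sum_j\Big\<r_j\,f^s\Big\{x_j-1-\frac{x_j^s-1}s\Big\}\Big\>\;,
\qquad x_j=\frac{f\circ\sigma^j}f\;\cdot
\end{equation*}
The expression in braces is nonnegative, so that we may replace $r_j$ by
$N^2/C$ to get a lower bound. After this replacement, the $j$-th
expectation is $N^2/C$ times
\begin{equation*}
\<f^{s-1}\nabla_jf\>\;=\;-\frac12\<(\nabla_jf^{s-1})(\nabla_jf)\>
\;\ge\;\frac{2(1-s)}{s^2}\,\<(\nabla_jf^{s/2})^2\>\;.
\end{equation*}
The last step is the Schwarz inequality
$(\int y^{s/2-1}dy)^2\le\int y^{s-2}dy\int dy$. On the other hand,
$\<f^{s-1}Lf\>=\<(\theta_t-tW)f^s\>$. Therefore,
\begin{equation*}
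\frac1{Cs^2}\,\mc E(f^{s/2})\;\le\;(|\theta_t|+C)\<f^s\>+C\,\mc E(f^{s/2})\;.
\end{equation*}
If $|s|\le s_0$ and $s_0$ is small, the last term is absorbed by the left
hand side. By \eqref{lsi},
\begin{equation*}
\frac d{ds}\Big(\frac1s\log\<f^s\>\Big)\;=\;\frac{\Ent(f^s)}{s^2\<f^s\>}
\;\le\;C(|\theta_t|+1)\;=\;o(N)\;.
\end{equation*}
As $s^{-1}\log\<f^s\>\to\<\log f\>=0$ for $s\to0$, it remains to
integrate.
\end{proof}

Fix $\epsilon>0$, and let $\mc N$ be the set on which the four functions
of Assertion \ref{a1} lie between $e^{-\epsilon N}$ and $e^{\epsilon N}$.
By Chebyshev's inequality, for large $N$,
\begin{equation}
\label{good}
\nu_N(\mc N^c)\;\le\;e^{-s_0\epsilon N/2}\;.
\end{equation}

\begin{asser}
\label{a2}
For large $N$, $\<f_{t_1}f^*_{t_1}\>\le2e^{2\epsilon N}$.
\end{asser}

\begin{proof}
Let $f=f_{t_1}$, $\mu=\mu_{t_1W}$ and $m=d\mu/d\nu_N$. The measure $\mu$
is invariant for the generator $L^f$ with rates
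$r_j\,(f\circ\sigma^j)/f$. With $v=\sqrt m/f$,
\begin{equation*}
\frac{L\sqrt m}{\sqrt m}-\frac{Lf}f\;=\;\frac{L^fv}v\;\ge\;L^f\log v\;.
\end{equation*}
Integrating with respect to $\mu$ yields
$\mc E(\sqrt m)\le t_1\int W\,d\mu-\theta_{t_1}$. By convexity,
$\int W\,d\mu\le(\theta_{t_2}-\theta_{t_1})/(t_2-t_1)=o(N)$. Hence
$\Ent(m)=o(N)$ by \eqref{lsi}. The entropy inequality and \eqref{good}
now give $\mu(\mc N^c)\to0$. The claim follows because
$\mu(\mc N)\le e^{2\epsilon N}/\<f_{t_1}f^*_{t_1}\>$.
\end{proof}

Let $\mathbf E_\eta$ be the expectation for the chain with generator $L$
started from $\eta$, and let $T$ be the hitting time of $\mc N$.

\begin{asser}
\label{a3}
Let $0\le z=o(N)$ and $\varphi(\eta)=\mathbf E_\eta[e^{zT}]$. Then
$\<\varphi^4\>\le4$ for large $N$.
\end{asser}

\begin{proof}
If $f$ vanishes on $\mc N$, then
$\Ent(f^2)\ge-\|f\|^2\log\nu_N(\mc N^c)$ by Jensen's inequality. By
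\eqref{lsi} and \eqref{good}, $-\<fLf\>=\mc E(f)\ge c_\epsilon N\|f\|^2$
for some $c_\epsilon>0$. The semigroup killed on $\mc N$ thus has norm at
most $e^{-c_\epsilon Ns}$ at time $s$. The same bound holds for the
$L^2(\nu_N)$ norm of $\eta\mapsto\mathbf P_\eta[T>s]$. Since
\begin{equation*}
\varphi(\eta)^2\;\le\;\mathbf E_\eta[e^{2zT}]
\;=\;1+2z\int_0^\infty e^{2zs}\,\mathbf P_\eta[T>s]\,ds\;,
\end{equation*}
we get $\|\varphi^2\|\le1+2z/(c_\epsilon N-2z)\le2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conf}]
The chain with generator $L^{f_t}$ is irreducible, and so it reaches
$\mc N$ almost surely. In terms of the original chain, this says that
\begin{equation*}
f_t(\eta)\;=\;\mathbf E_\eta\Big[\exp\Big\{\int_0^T(tW-\theta_t)\,ds\Big\}\,f_t(\eta_T)\Big]\;.
\end{equation*}
Let $\varkappa=1-1/t_1$ and $z=(\theta_{t_1}/t_1-\theta_1)/\varkappa$.
Then $z=o(N)$, and $z\ge0$ by convexity. Apply the previous identity
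with $t=1$, then H\"older's inequality, and then the identity with
$t=t_1$. By the definition of $\mc N$,
\begin{equation*}
f_1\;\le\;e^{\epsilon N}\,
\mathbf E_\cdot\Big[\exp\int_0^T(t_1W-\theta_{t_1})\,ds\Big]^{1/t_1}\varphi^\varkappa
\;\le\;e^{2\epsilon N}f_{t_1}^{1/t_1}\,\varphi^\varkappa\;.
\end{equation*}
The same bound holds for $f_1^*$, with the function $\varphi^*$ of the
adjoint chain. By Jensen's inequality, $\<f_1f_1^*\>\ge1$. Therefore, by
H\"older's inequality and Assertions \ref{a2} and \ref{a3},
\begin{equation*}
\mu_W(\Gamma_N)\;\le\;e^{4\epsilon N}\<f_{t_1}f^*_{t_1}\>^{1/t_1}
\<\one_{\Gamma_N}\varphi\varphi^*\>^\varkappa
\;\le\;2\,e^{6\epsilon N}\nu_N(\Gamma_N)^{\varkappa/2}\;.
\end{equation*}
To conclude, choose $\epsilon<c_1\varkappa/12$.
\end{proof}

\section{A sector condition}
\label{s6}

For complex values of $\lambda$, the operator $a_NA$ is no longer
antisymmetric and must be compared with $S$. The Schwarz inequality alone
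loses a factor $\sqrt N$. This loss disappears on translation invariant
functions.

\begin{proposition}
\label{sector}
For all translation invariant $f_1$, $f_2:\Sigma_N\to\bb R$,
\begin{equation*}
|\<f_1Af_2\>|\;\le\;C\,\mc E(f_1)^{1/2}\,\mc E(f_2)^{1/2}\;.
\end{equation*}
\end{proposition}

Let $\delta_i=\|\nabla_0f_i\|$. By translation invariance,
$N^3\delta_i^2\le C\mc E(f_i)$ and $\<f_1Af_2\>=N^2\<wf_1\nabla_0f_2\>$.
We must thus show that
\begin{equation}
\label{goal}
|\<wf_1\nabla_0f_2\>|\;\le\;CN\delta_1\delta_2\;.
\end{equation}
Write $x\approx y$ if $|x-y|\le C\delta_1\delta_2$. For a fixed interval
$I$, let $\Pi_I$ be the average over the permutations of the sites of
$I$. Each of these permutations is a product of a bounded number of
nearest neighbor exchanges. It therefore moves $f_i$ by at most
$C\delta_i$ in $L^2(\nu_N)$, and $\|f_i-\Pi_If_i\|\le C\delta_i$. For a
function $\phi$ of the sites of $I$, set
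\begin{equation*}
\mc B_I(\phi)\;=\;\<\phi\,(\Pi_If_1)\,f_2\>\;.
\end{equation*}

\begin{asser}
\label{a4}
Let $\phi$ be a cylinder function such that $\hat\phi\equiv0$. Then
$\mc B_I(\phi-\tau_1\phi)\approx0$ for every large enough fixed interval
$I$.
\end{asser}

\begin{proof}
Let $J$ be an interval which contains the support of $\phi$. The
polynomials $r^k(1-r)^{|J|-k}$ are linearly independent, so that
$\hat\phi\equiv0$ implies $\Pi_J\phi=0$. If $I\supset J$, the function
$\Pi_Jf_1-\Pi_If_1$ is invariant under the permutations of $J$. Hence
\begin{equation*}
\mc B_J(\phi)-\mc B_I(\phi)=\<\phi\,(\Pi_Jf_1-\Pi_If_1)(f_2-\Pi_Jf_2)\>\approx0\;.
\end{equation*}
In the same way, $\mc B_{J+1}(\tau_1\phi)\approx\mc B_I(\tau_1\phi)$ if
$I\supset J+1$. By translation invariance,
$\mc B_{J+1}(\tau_1\phi)=\mc B_J(\phi)$.
\end{proof}

\begin{asser}
\label{a5}
Let $h_k=\eta(1)\cdots\eta(k)$, and let $I$ be a fixed interval which
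contains $\{1,\dots,k+1\}$. Then
$|\mc B_I(h_k-\tau_1h_k)|\le CN\delta_1\delta_2$.
\end{asser}

\begin{proof}
Let $\sigma$ exchange the sites $1$ and $k+1$. Since
$\tau_1h_k=h_k\circ\sigma$,
\begin{equation}
\label{word}
\mc B_I(h_k-\tau_1h_k)\;=\;\<h_k(\Pi_If_1)(f_2-f_2\circ\sigma)\>
\;\approx\;\<h_kf_1(f_2-f_2\circ\sigma)\>\;.
\end{equation}
The idea is to carry the block of $k$ particles around the ring. Let
$\xi$ be uniformly distributed among the configurations of $\bb T_{N-k}$
with $N\rho_N-k$ particles. For $j\in\bb T_{N-k}$, insert $k$ occupied
sites between the sites $j-1$ and $j$ of $\xi$. The result is an element
of $\Sigma_N$, defined up to a translation, and we denote by $F_i(j)$ the
value of $f_i$ at it. Let $G_i(j)=F_i(j)-F_i(j+1)$.

Given $h_k=1$, the configuration $\eta$ is the block followed by $\xi$,
and $\sigma$ moves the block past $\xi(1)$. Moreover, the law of $\xi$
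is translation invariant. With $\varpi=\<h_k\>$, we thus have for every
$j$
\begin{equation*}
\<h_kf_1(f_2-f_2\circ\sigma)\>=\varpi\,E[F_1(j)\,G_2(j)]\;,\qquad
\varpi\,E[G_i(j)^2]\le C\delta_i^2\;.
\end{equation*}
Average the first identity over $j$. As $\sum_jG_2(j)=0$, we may replace
$F_1(j)$ by $F_1(j)-F_1(1)$, whose absolute value is at most
$\sum_{j'}|G_1(j')|$. By the Schwarz inequality, the right hand side of
\eqref{word} is then bounded in absolute value by $CN\delta_1\delta_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sector}]
Write $\hat h(r)=\sum_{k\ge0}\beta_kr^k$, and let
$\phi=h-\sum_k\beta_kh_k$, where $h_0=1$. Then $\hat\phi\equiv0$, and by
\eqref{grad}
\begin{equation*}
w\;=\;\phi-\tau_1\phi+\sum_{k\ge1}\beta_k(h_k-\tau_1h_k)\;.
\end{equation*}
Let $I$ be a large fixed interval. Since $w\circ\sigma^0=-w$,
\begin{equation*}
\<wf_1\nabla_0f_2\>\;\approx\;\<w(\Pi_If_1)\nabla_0f_2\>\;=\;-2\,\mc B_I(w)\;.
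\end{equation*}
Thus \eqref{goal} follows from Assertions \ref{a4} and \ref{a5}.
\end{proof}

\begin{proposition}
\label{holo}
There exist $\delta$, $\delta'>0$ with the following property. For all
large $N$, there is a holomorphic function on
$\{(a,b)\in\bb C^2:|\operatorname{Im}a|<\delta,\ |b|<\delta'\}$, bounded
by $\delta$, which equals the principal eigenvalue of $S+aA+bV$ when $a$
and $b$ are real and $|a|<N$.
\end{proposition}

\begin{proof}
Let $\mc X$ be the space of complex, translation invariant, mean-zero
functions, and let $Pf=f-\<f\>$. The form $\mc E$ is extended to $\mc X$
by $\mc E(f)=-\<\bar fSf\>$. By the Poincar\'e inequality, a consequence
of \eqref{lsi}, $\|f\|^2_{\mc E}\le C\mc E(f)$ on $\mc X$. For $z\in\bb C$,
consider on $\mc X$ the operator $\mc T=z-P(S+aA+bV)$. The number
$\<\bar fAf\>$ is purely imaginary. By Proposition \ref{sector} and
\eqref{form},
\begin{equation*}
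\operatorname{Re}\<\bar f\,\mc Tf\>\;\ge\;
\big\{1-C(|z|+|\operatorname{Im}a|+|b|)\big\}\,\mc E(f)\;\ge\;\tfrac12\,\mc E(f)\;,
\end{equation*}
provided $|z|$, $|\operatorname{Im}a|$ and $|b|$ are at most $2\delta$,
with $\delta$ small and independent of $N$. On this set $\mc T$ is
invertible. The function $v=\mc T^{-1}PV$ satisfies
$\mc E(v)\le2|\<\bar vV\>|\le C\mc E(v)^{1/2}$, so that $|\<Vv\>|\le C$.
Therefore
\begin{equation*}
\Xi(z,a,b)\;=\;b\<V\>+b^2\<Vv\>
\end{equation*}
is holomorphic and bounded by $C|b|$. By Rouch\'e's theorem, if
$|b|<\delta'$ and $\delta'$ is small, the equation $z=\Xi(z,a,b)$ has
exactly one root in $|z|<\delta$, and this root is simple. It is
therefore a holomorphic function of $(a,b)$.

Let $a$ and $b$ be real, with $|a|<N$. The constant in \eqref{small} does
not depend on $a$. Reducing $\delta'$, we may thus assume that the
principal eigenvalue $z$ satisfies $|z|<\delta$. Its eigenfunction is
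positive and, by uniqueness, translation invariant. It can therefore be
written as $1+f$ with $f\in\mc X$. Applying $P$ to the eigenvalue
equation gives $f=bv$, and taking expectations gives $z=\Xi(z,a,b)$.
Hence $z$ is the root found above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adlw} C. Appert-Rolland, B. Derrida, V. Lecomte, F. van Wijland:
Universal cumulants of the current in diffusive systems on a ring.
Phys. Rev. E 78, 021122 (2008).

\bibitem{bdgjl} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim: Non equilibrium current fluctuations in stochastic lattice
gases. J. Stat. Phys. 123, 237--276 (2006).

\bibitem{mft} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim: Macroscopic fluctuation theory. Rev. Mod. Phys. 87, 593--636
(2015).

\bibitem{bgl} L. Bertini, D. Gabrielli, C. Landim: Concurrent
Donsker--Varadhan and hydrodynamical large deviations. Ann. Probab. 51
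(2023).

\bibitem{bd} T. Bodineau, B. Derrida: Distribution of current in
nonequilibrium diffusive systems and phase transitions. Phys. Rev. E 72,
066110 (2005).

\bibitem{bdlw} T. Bodineau, B. Derrida, V. Lecomte, F. van Wijland: Long
range correlations and phase transitions in non-equilibrium diffusive
systems. J. Stat. Phys. 133, 1013--1031 (2008).

\bibitem{cl} E. Chavez, C. Landim: A correction to the hydrodynamic limit
of boundary driven exclusion processes in a super-diffusive time scale.
arXiv preprint (2015).

\bibitem{dag} B. Dagallier: Fluctuations and correlations in weakly
asymmetric simple exclusion on a ring subject to an atypical current.
arXiv preprint (2023).

\bibitem{emy} R. Esposito, R. Marra, H.-T. Yau: Diffusive limit of
asymmetric simple exclusion. Rev. Math. Phys. 6, 1233--1267 (1994).

\bibitem{gj} P. Gon\c calves, M. Jara: Nonlinear fluctuations of weakly
asymmetric interacting particle systems. Arch. Ration. Mech. Anal. 212,
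597--644 (2014).

\bibitem{jts} R. L. Jack, I. R. Thompson, P. Sollich: Hyperuniformity and
phase separation in biased ensembles of trajectories for diffusive
systems. Phys. Rev. Lett. 114, 060601 (2015).

\bibitem{jm} M. Jara, O. Menezes: Non-equilibrium fluctuations of
interacting particle systems. arXiv:1810.09526.

\bibitem{ls} C. Landim, S. Sethuraman: Non-equilibrium fluctuations of
gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.

\bibitem{ly} T.-Y. Lee, H.-T. Yau: Logarithmic Sobolev inequality for
some models of random walks. Ann. Probab. 26, 1855--1873 (1998).

\bibitem{pm} S. Prolhac, K. Mallick: Cumulants of the current in a weakly
asymmetric exclusion process. J. Phys. A 42, 175001 (2009).

\bibitem{v} S. R. S. Varadhan: Self diffusion of a tagged particle in
equilibrium for asymmetric mean zero random walk with simple exclusion.
Ann. Inst. H. Poincar\'e Probab. Statist. 31, 273--285 (1995).

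\bibitem{y1} H.-T. Yau: Relative entropy and hydrodynamics of
Ginzburg--Landau models. Lett. Math. Phys. 22, 63--80 (1991).

\bibitem{y2} H.-T. Yau: Logarithmic Sobolev inequality for generalized
simple exclusion processes. Probab. Theory Related Fields 109, 507--538
(1997).

\end{thebibliography}

\end{document}
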